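\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{Int}

\title{Convergence and chaos in three-dimensional Lotka--Volterra
competition models with seasonal succession}
\author{Claude}
\date{Autonomous unpublished manuscript}

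\begin{document}
\maketitle

\begin{abstract}
Niu, Wang and Xie divided the three-species Lotka--Volterra competition models
with seasonal succession into 33 classes according to their boundary dynamics.
We determine exactly which classes force uniqueness of the positive fixed point
of the Poincar\'e map, and which force convergence. In classes 19--25, with no
restriction on the growth and death rates, the positive fixed point is unique
and is a hyperbolic saddle, and every orbit converges to a fixed point. Each of
classes 26--33 contains open sets of parameters with arbitrarily many positive
fixed points and arbitrarily large topological entropy. Each of them also
contains an open set on which the positive fixed point is unique and the
dynamics is chaotic. In particular, the assertion that uniqueness implies
global stability in class 33 is false. In classes 32 and 33 chaos occurs
although the interior of the carrying simplex contains no invariant closed
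curve.
\end{abstract}

\section{Introduction}

Many communities, such as the plankton of temperate lakes, compete during one
part of the year and decline during the rest. One would like to know how much of
their long-term behavior can be predicted from the way each species invades the
others. Following Klausmeier's approach to seasonal succession \cite{K}, the
standard model for three competitors is
\begin{equation}\label{model}
\begin{dcases}
\dot x_i=-\mu_ix_i, & t\in[k\omega,k\omega+(1-\varphi)\omega),\\
\dot x_i=x_i\Big(b_i-\sum_{j=1}^3a_{ij}x_j\Big),
 & t\in[k\omega+(1-\varphi)\omega,(k+1)\omega).
\end{dcases}
\end{equation}
Here $k\in\Z_+$, $0<\varphi<1$ and $\omega,\mu_i,b_i,a_{ij}>0$. We write
$A=(a_{ij})$ and denote the Poincar\'e map by $\PP$. Its positive fixed points
correspond to the positive $\omega$-periodic solutions.

Hsu and Zhao \cite{HZ} settled the two-species case, where the outcomes are
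those of the autonomous model. For three species, $\PP$ has a two-dimensional
carrying simplex \cite{NWX0}; see \cite{BM} for a general theory. Niu, Wang and
Xie \cite{NWX1} found 33 stable classes of boundary dynamics, parallel to
Zeeman's classes for the autonomous system \cite{Z}. They proved that classes
1--18 have no positive fixed point and only convergent orbits, and that classes
19--33 have a positive fixed point. Their global conclusions for classes 19--25
and 33 assume that this point is unique. The sequel \cite{NWX2} treats
identical growth rates $b_i$ and identical death rates $\mu_i$. In that case
uniqueness and convergence hold in classes 19--25 and 28--33, while classes 26
and 27 can have a continuum of positive fixed points. As far as we know, the
problem for general rates has remained open.

The autonomous theory suggests an answer. There, periodic orbits occur only in
classes 26--31, by Zeeman \cite{Z} and van den Driessche and Zeeman \cite{DZ}.
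One might therefore expect simple dynamics for \eqref{model} in classes 19--25,
32 and 33. We show that this is true in classes 19--25 and false in classes 32
and 33. The complete picture is as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Classes & Positive fixed points & Dynamics & Reference\\
\midrule
1--18 & none & every orbit converges & \cite{NWX1}\\
19--25 & exactly one, a saddle & every orbit converges & Theorem \ref{thm:conv}\\
each of 26--33 & can be arbitrarily many & entropy is unbounded & Theorem \ref{thm:many}\\
each of 26--33 & can be exactly one & can be chaotic even then & Theorem \ref{thm:one}\\
\bottomrule
\end{tabular}
\end{center}
The last two rows are realized on open sets of parameters. The last row
disproves \cite[Corollary 4.21]{NWX1}, which asserts that a unique positive
fixed point in class 33 is globally asymptotically stable. One feature of the
autonomous theory does survive in classes 32 and 33: there are no invariant
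closed curves in the interior of the carrying simplex
(Proposition \ref{prop:area}).

Our uniqueness theorem needs only $\det A<0$. The logarithmic difference of two
periodic solutions is a closed curve which avoids the positive and negative
cones, so it has a winding number. We bound this number from both sides using
the signs of the cofactors of $A$. For the other results we find, inside each of
classes 26--33, a singular limit in which $\PP$ reduces to the Toda oscillator
$\ddot q=1-e^q$ with periodic kicks. We construct two horseshoes for this
oscillator. The first uses the twist mechanism which Pireddu and Zanolin
\cite{PZ} applied to a periodically harvested predator--prey system. The second
resembles the horseshoe of the bouncing ball \cite{H}. Chaos in a periodically
perturbed May--Leonard system was obtained earlier, near a heteroclinic cycle,
by Afraimovich, Hsu and Lin \cite{AHL}. Among the 33 classes, a May--Leonard
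cycle exists only in class 27.

Section \ref{sec:pre} collects notation and known facts. Section \ref{sec:wind}
contains the uniqueness theorem. The dynamics of classes 19--33 is treated in
Section \ref{sec:dyn}, and Section \ref{sec:disc} is a short discussion.

\section{Notation and preliminaries}\label{sec:pre}

Let $\R^3_+$ be the nonnegative cone and $\dot\R^3_+$ its interior. We write
$\ee_i$ for the standard basis vectors and $\one=(1,1,1)$. Logarithms of vectors
are taken componentwise, and $\osc f=\max f-\min f$. Put
\[
T=\varphi\omega,\qquad m_i=\mu_i(1-\varphi)\omega,\qquad r_i=b_iT-m_i .
\]
As in \cite{NWX1}, we assume $r_i>0$. Then $\PP=\Phi_T\circ L$, where
$L=\diag(e^{-m_i})$ and $\Phi_t$ is the flow of the good season. In the
variables $y=\log x$, the map $L$ is the translation by $-m$, and $\Phi_t$ is
the flow of
\begin{equation}\label{log}
\dot y=(r+m)/T-Ax .
\end{equation}
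Every quadruple $(T,m,r,A)$ with positive entries comes from a model
\eqref{model}: take $\omega=2T$, $\varphi=1/2$, $\mu=m/T$ and $b=(r+m)/T$. We
use these quadruples as parameters. The formula $\PP=\Phi_T\circ L$ also makes
sense, and depends smoothly on the parameters, when some $m_i$ vanish.

The 33 classes are defined, up to relabeling of the species, by the strict signs
of
\begin{equation}\label{signs}
\gamma_{ij}=a_{ii}r_j-a_{ji}r_i
\quad\text{and, when }\gamma_{ij}\gamma_{ji}>0,\quad
r_k-a_{ki}\beta_{ij}-a_{kj}\beta_{ji}.
\end{equation}
Here $i,j,k$ are distinct and
$\beta_{ij}=\gamma_{ji}/(a_{ii}a_{jj}-a_{ij}a_{ji})$; see
\cite[Table 1]{NWX1}. Each class is thus an open condition on $(A,r)$. It is
unchanged by $(A,r)\mapsto(D_1AD_2,D_1r)$ for positive diagonal matrices
$D_1,D_2$.

We need the conditions for classes 26--33 explicitly. Call a pair $\{i,j\}$
\emph{weak} if $\gamma_{ij},\gamma_{ji}>0$ and \emph{strong} if
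$\gamma_{ij},\gamma_{ji}<0$. Write $i\to j$ if $\gamma_{ij}>0>\gamma_{ji}$. In
all eight classes, the second quantity in \eqref{signs} is positive for weak
pairs and negative for strong pairs. The remaining conditions are:
\begin{itemize}
\item class 26: $1\to2$, $\{1,3\}$ is weak and $\{2,3\}$ is strong;
\item class 27: the three pairs form a cycle of arrows;
\item classes 29, 31, 33: respectively one, two, three arrows of such a cycle
are replaced by weak pairs;
\item classes 28, 30, 32: respectively one, two, three arrows of such a cycle
are replaced by strong pairs.
\end{itemize}

The next lemma lists the dynamical results that we quote.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}
\item[\rm(i)] {\rm(\cite{NWX0}, \cite[Lemma 2.4]{NWX1})} $\PP$ has a carrying
simplex $\Sigma$. This is a compact invariant unordered set, homeomorphic to the
probability simplex by radial projection, which attracts every nonzero orbit in
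$\R^3_+$.
\item[\rm(ii)] {\rm(\cite[Proposition 2.3]{NWX1})} At a positive fixed point
$p$, the matrix $D\PP(p)^{-1}$ is positive, and the eigenvalue of $D\PP(p)$ of
least modulus lies in $(0,1)$.
\item[\rm(iii)] {\rm(\cite[Theorem 4.16, Proposition 4.18,
Remark 4.12]{NWX1})} In classes 1--18 there is no positive fixed point and all
orbits converge. In classes 19--33 there is a positive fixed point. In classes
19--25, $\det A<0$.
\item[\rm(iv)] {\rm(\cite[Corollary 4.20]{NWX1}, based on \cite{NR})} If a map
in classes 19--25 has only one positive fixed point, then all its orbits
converge to fixed points.
\end{enumerate}
\end{lemma}

We write $\dot\Sigma=\Sigma\cap\dot\R^3_+$. Both uniqueness and nondegeneracy of
fixed points lead to linear systems
\begin{equation}\label{lin}
\dot u=-AD(t)u,\qquad D=\diag(d_1,d_2,d_3),
\end{equation}
on an interval $[0,T_0]$. Throughout, the $d_i$ are piecewise continuous and
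bounded below by a positive constant. We call a solution \emph{periodic} if
$u(T_0)=u(0)$, and then extend $u$ and $D$ periodically.

\begin{lemma}\label{lem:lin}
Assume that $\det A\ne0$.
\begin{enumerate}
\item[\rm(i)] Let $p$ be a positive fixed point and $x(t)=\Phi_t(Lp)$. Then
$A\int_0^Tx\,dt=r$. Moreover, $D\PP(p)$ is similar to the monodromy matrix of
\eqref{lin} on $[0,T]$ with $d_i=x_i$.
\item[\rm(ii)] Two distinct positive fixed points of $\PP^k$ yield a nonzero
periodic solution of a system \eqref{lin} on $[0,kT]$. If $x,\tilde x$ are their
trajectories through $k$ successive good seasons, then
$\min(x_i,\tilde x_i)\le d_i\le(x_i+\tilde x_i)/2$.
\item[\rm(iii)] Let $u$ be a nonzero periodic solution of \eqref{lin}. Then each
$u_i$ has a zero, and for every $t$ the vector $u(t)$ has both a positive and a
negative entry.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate and linearize \eqref{log}, as in \cite{HZ}.

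For (ii), let $u=\log x-\log\tilde x$. Both logarithms jump by $-m$ between good
seasons, so $u$ is continuous and periodic. It solves \eqref{lin} with the
logarithmic means $d_i=\int_0^1x_i^s\tilde x_i^{1-s}\,ds$, which satisfy the
stated bounds.

For (iii), integration of \eqref{lin} gives $\int_0^{T_0}d_iu_i\,dt=0$, so $u_i$
has a zero. Suppose that $u(t_0)\in\R^3_+$. In reversed time the coefficient
matrix of \eqref{lin} is nonnegative. Hence $u(t)\in\R^3_+$ for $t\le t_0$, and
by periodicity for all $t$. The vanishing integrals then give $u=0$. The same
argument applies to $-u$.
\end{proof}

\begin{definition}\label{def:horse}
Let $N\ge2$. We say that $\PP^n$ has an \emph{$N$-horseshoe} if there are a
compact set $\Lambda=\PP^n(\Lambda)\subset\dot\Sigma$ and a continuous
surjection $\Lambda\to\{1,\dots,N\}^{\Z}$ which semiconjugates $\PP^n$ to the
shift, such that every $\ell$-periodic sequence is the image of a fixed point of
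$\PP^{n\ell}$.
\end{definition}

In this case $\PP^n$ has at least $N$ positive fixed points. Also, $\PP$ has
infinitely many periodic orbits, and $\PP|_\Sigma$ has topological entropy at
least $(\log N)/n$.

\section{The uniqueness theorem for negative determinant}\label{sec:wind}

This section is devoted to the following result, which makes no assumption on
the boundary dynamics.

\begin{theorem}\label{thm:det}
Let $A$ be a $3\times3$ matrix with positive entries and $\det A<0$. Then no
system \eqref{lin} has a nonzero periodic solution. Consequently, for every
$k\ge1$ the map $\PP^k$ has at most one positive fixed point.
\end{theorem}

Suppose that $u$ is a nonzero periodic solution. We first attach a winding
number to it. Consider the pairs of vectors $(f,g)$ with
$f\times g\in\R^3_+\setminus\{0\}$. A vector orthogonal to both $f$ and $g$ is a
multiple of $f\times g$. By Lemma \ref{lem:lin}(iii), the closed plane curve
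$(f\cdot u(t),g\cdot u(t))$ therefore avoids the origin. These pairs form a
bundle over the convex set $\R^3_+\setminus\{0\}$ with fiber $SL_2(\R)$, which
is connected. So the winding number $\NN$ of the curve does not depend on the
pair.

Counting crossings of the horizontal axis gives the following rule. Let
$\varsigma=\pm1$, and suppose that at every zero of $g\cdot u$ both of its
one-sided derivatives have the strict sign of $\varsigma\,f\cdot u$. Then
\begin{equation}\label{count}
g\cdot u\ \text{ has exactly }2\varsigma\NN\text{ zeros in a period.}
\end{equation}

Indices are now taken modulo 3. Let $G=s\adj A$, where the sign $s=\pm1$ will be
chosen later, and put
\[
h_i=a_{i+2,i}\,u_{i+1}-a_{i+1,i}\,u_{i+2}.
\]
Say that column $i$ of $G$ has \emph{type $+$} if $G_{i+1,i}\ge0\ge G_{i+2,i}$
and these two entries are not both zero. Define \emph{type $-$} by reversing
the inequalities.

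\begin{lemma}\label{lem:bar}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If column $i$ has type $\pm$, then $h_i$ has exactly $\pm2s\NN$
zeros in a period. In particular, $\pm s\NN\ge0$.
\item[\rm(ii)] If $G_{12}>0>G_{13}$, then $s\NN\ge0$.
\item[\rm(iii)] If two columns each have a type, then $\NN\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a_i$ be the $i$th column of $A$ and $g=a_i\times\ee_i$. Then
$g\cdot u=h_i$ and $\ee_i\times g=a_i-a_{ii}\ee_i\in\R^3_+\setminus\{0\}$. In
$\dot h_i$ the terms containing $u_i$ cancel, and we obtain
\[
s\dot h_i=G_{i+2,i}\,d_{i+1}u_{i+1}-G_{i+1,i}\,d_{i+2}u_{i+2}.
\]
At a zero of $h_i$, the entry $u_{i+1}$ is a positive multiple of $u_{i+2}$. By
Lemma \ref{lem:lin}(iii), both are nonzero and $u_i$ has the opposite sign.
Hence $s\dot h_i$ has the sign of $\pm u_i$. Apply \eqref{count} with
$f=\ee_i$.

(ii) Let $g$ be the first row of $G$. Then
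$\ee_1\times g=(0,-G_{13},G_{12})\in\R^3_+\setminus\{0\}$. Since
$GA=s(\det A)I$, we have $g\cdot\dot u=-s(\det A)d_1u_1$. This has the sign of
$su_1$, so \eqref{count} applies with $\varsigma=s$.

(iii) We may call the two columns $i$ and $i+1$. If $\NN=0$, then
$h_ih_{i+1}$ has no zero, by (i). Now
\[
h_ih_{i+1}=(a_{i+2,i}u_{i+1}-a_{i+1,i}u_{i+2})
           (a_{i,i+1}u_{i+2}-a_{i+2,i+1}u_i).
\]
At a zero of $u_{i+2}$ we have $u_iu_{i+1}<0$, and the product is positive. At a
zero of $u_i$ we have $u_{i+1}u_{i+2}<0$, and the product is negative. Both
zeros exist by Lemma \ref{lem:lin}(iii), which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
All entries of $\adj G=(\det A)A$ are negative. For distinct $i,j,k$ this reads
\begin{equation}\label{cof}
G_{ii}G_{jj}<G_{ij}G_{ji},\qquad G_{ij}G_{jk}<G_{ik}G_{jj}.
\end{equation}
Two of the three diagonal entries have a nonnegative product. After relabeling,
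$G_{11}G_{22}\ge0$. Then $G_{12}G_{21}>0$, and we choose $s$ so that
$G_{12},G_{21}>0$.

\emph{Case 1: $G_{31}\le0$ and $G_{32}\le0$.} Column 1 has type $+$ and column 2
has type $-$. Lemma \ref{lem:bar}(i) gives $\NN=0$, contrary to
Lemma \ref{lem:bar}(iii).

\emph{Case 2: $G_{13}\le0$ and $G_{23}\le0$.} The adjoint system
$\dot w=D(t)A^{\top}w$ also has the multiplier 1, hence a nonzero periodic
solution $w$. The function $A^{\top}w(T_0-t)$ is then a nonzero periodic
solution of \eqref{lin} with $A^{\top}$ and $D(T_0-t)$ in place of $A$ and
$D(t)$. This is excluded by Case 1 for $A^{\top}$.

\emph{Case 3: one of $G_{31},G_{32}$ and one of $G_{13},G_{23}$ is positive.}
Exchanging the labels 1 and 2 if necessary, assume $G_{31}>0$. By \eqref{cof},
\[
0<G_{31}G_{12}<G_{32}G_{11},\qquad G_{32}G_{21}<G_{31}G_{22}.
\]
If $G_{32}>0$, multiplying these inequalities gives
$G_{12}G_{21}<G_{11}G_{22}$, contrary to \eqref{cof}. Hence $G_{32}<0$ and
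$G_{11}<0$, and so $G_{22}\le0$. In particular, column 2 has type $-$, and
$s\NN\le0$. Again by \eqref{cof},
\[
G_{21}G_{13}<G_{23}G_{11},\qquad G_{12}G_{23}<G_{13}G_{22}.
\]
One of $G_{13},G_{23}$ is positive, and these inequalities force the other to be
negative. Thus column 3 has a type. If $G_{13}>0>G_{23}$, the type is $+$, and
$s\NN\ge0$ by Lemma \ref{lem:bar}(i). If $G_{13}<0<G_{23}$, then $s\NN\ge0$ by
Lemma \ref{lem:bar}(ii). Either way $\NN=0$, contrary to
Lemma \ref{lem:bar}(iii).

This proves the first assertion. The second follows from
Lemma \ref{lem:lin}(ii).
\end{proof}

\begin{remark}
The growth rates cancel in the logarithmic difference of two solutions. The same
proof therefore shows that
$\dot x_i=x_i\big(b_i(t)-\sum_ja_{ij}x_j\big)$ has at most one positive
$\omega$-periodic solution when $a_{ij}>0$ and $\det A<0$, for arbitrary
continuous $\omega$-periodic $b_1,b_2,b_3$.
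\end{remark}

\section{Dynamics of classes 19--33}\label{sec:dyn}

\subsection{Global dynamics of classes 19--25}

\begin{theorem}\label{thm:conv}
Every map $\PP$ in classes 19--25 has exactly one positive fixed point $p$. The
eigenvalues of $D\PP(p)$ satisfy $0<\lambda_1<\lambda_2<1<\lambda_3$. Every
orbit in $\R^3_+$ converges to a fixed point.
\end{theorem}

\begin{proof}
Existence, uniqueness and convergence follow from Theorem \ref{thm:det} and
Lemma \ref{lem:known}(iii), (iv).

Let $X(t)=\diag\Phi_t(Lp)$. For $0<s\le1$, let $M_s$ be the monodromy matrix of
\eqref{lin} with $D=sX$. By Theorem \ref{thm:det}, $\det(I-M_s)$ never vanishes.
It is negative for small $s$, because $I-M_s=sA\int_0^TX\,dt+O(s^2)$. Hence
$\det(I-D\PP(p))<0$.

By Lemma \ref{lem:known}(ii) and Perron's theorem, one eigenvalue
$\lambda_1\in(0,1)$ has strictly least modulus. The other two therefore satisfy
$(1-\lambda_2)(1-\lambda_3)<0$, so they are real and can be ordered as
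$\lambda_2<1<\lambda_3$. Finally, $\lambda_2>0$ because $\det M_1>0$.
\end{proof}

\subsection{A singular limit in classes 26--33}\label{sec:limit}

The remaining classes behave quite differently.

\begin{theorem}\label{thm:many}
For each of classes 26--33 and each $N\ge2$, there is a nonempty open set of
parameters in that class for which $\PP$ has an $N$-horseshoe. In particular,
$\PP$ has at least $N$ positive fixed points and entropy at least $\log N$.
\end{theorem}

\begin{theorem}\label{thm:one}
Each of classes 26--33 contains a nonempty open set of parameters for which
$\PP$ has exactly one positive fixed point and an iterate of $\PP$ has a
$2$-horseshoe.
\end{theorem}

Both proofs use the same family of models. Fix one of the eight classes, and let
$\eps>0$ be small. Define $A^0$ by $a^0_{ii}=1$ and $a^0_{ij}=1-\nu_{ij}$ for
$i\ne j$, with the following choices. For classes 27--33, take $\sigma=\pm1$ and
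\[
\nu_{12}=\nu_{23}=\sigma/2,\qquad \nu_{31}=\sigma\eps,\qquad
\nu_{21},\nu_{32},\nu_{13}\in\{\eps^2,-\eps^2\},
\]
where the signs are specified below. For class 26, take $\sigma=1$ and
\[
\nu_{23}=-\nu_{32}=1/2,\qquad \nu_{13}=\nu_{31}=\eps,\qquad
\nu_{12}=\nu_{21}=-\eps.
\]
Let $\pi=(\adj A^0)\one$, so that
$\pi_i=\nu_{ij}\nu_{jk}+\nu_{ik}\nu_{kj}-\nu_{jk}\nu_{kj}$ for distinct $i,j,k$.
Let $S_{jk}=a^0_{jk}-a^0_{j1}a^0_{1k}$. In all cases,
\begin{equation}\label{asym}
\begin{gathered}
\pi_1=\tfrac14+O(\eps),\qquad \pi_2=\tfrac\eps2+O(\eps^2),\qquad
\pi_3=\tfrac\eps2+O(\eps^2),\\
S_{22}=O(1),\quad S_{33}=O(\eps),\quad
S_{23}=-\tfrac\sigma2+O(\eps),\quad S_{32}=\tfrac\sigma2+O(\eps).
\end{gathered}
\end{equation}
In particular, $\pi$ is positive, and $A^0\pi=(\det A^0)\one$ gives
$\det A^0>0$.

We check that $(A^0,\one)$ lies in the chosen class. For this pair,
$\gamma_{ij}=\nu_{ji}$. The second quantity in \eqref{signs} equals
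$\pi_k/(1-a^0_{ij}a^0_{ji})$, which is positive for weak pairs and negative for
strong pairs, as required. In the first family, the choice
$\nu_{21}=\nu_{32}=\nu_{13}=-\sigma\eps^2$ gives a cycle of arrows. Reversing the
sign of one of these three numbers turns its arrow into a weak pair if
$\sigma=1$, and into a strong pair if $\sigma=-1$. This yields each of classes
27--33. In the second family, $3\to2$, $\{1,3\}$ is weak and $\{1,2\}$ is
strong. This is class 26 with the labels 1 and 3 exchanged.

We now rescale. Put $\delta=\sigma\sqrt\eps$ and define the positive numbers
\[
\kappa_1=\frac1{\eps^2\pi_1},\qquad
\kappa_2=-\frac{\delta}{S_{23}\pi_3},\qquad
\kappa_3=\frac1{\delta S_{32}\pi_2}.
\]
For fixed $T>0$, let $\PP_\eps$ be the map with parameters
\begin{equation}\label{family}
a_{ij}=\kappa_ia^0_{ij}\pi_j,\qquad r=TA\one=T(\det A^0)\kappa,\qquad m=(0,0,1).
\end{equation}
The pair $(A,r)$ is still in the chosen class. Although $m_1=m_2=0$, all our
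conclusions will hold in a neighborhood of \eqref{family}. Such a neighborhood
contains a nonempty open set of admissible parameters in the same class.

For $j=2,3$, let $\alpha_j=a_{1j}/a_{11}$ and $c_j=a_{j1}/a_{11}$. By
\eqref{asym},
\[
\alpha_2,\alpha_3=O(\eps),\qquad c_2=O(\eps^{3/2}),\qquad c_3=O(\eps^{1/2}),
\]
and
\[
(a_{jk}-c_ja_{1k})_{j,k=2,3}=(\kappa_jS_{jk}\pi_k)_{j,k=2,3}
=\begin{pmatrix}\eta_2&-\delta\\ 1/\delta&\eta_3\end{pmatrix},
\qquad \eta_2,\eta_3=O(\eps^{1/2}).
\]
With $\xi_j=y_j-c_jy_1$, equation \eqref{log} becomes
\begin{equation}\label{slow}
\begin{aligned}
\dot y_1&=-\eps^{-2}\big[(x_1-1)+\alpha_2(x_2-1)+\alpha_3(x_3-1)\big],\\
\dot\xi_2&=-\eta_2(x_2-1)+\delta(x_3-1),\\
\dot\xi_3&=1/T-(x_2-1)/\delta-\eta_3(x_3-1).
\end{aligned}
\end{equation}
We use $(y_1,q,v)$ as coordinates on $\dot\R^3_+$, where $q=\xi_3$ and
$v=1/T-\xi_2/\delta$. Let $\psi_t$ be the flow of the Toda oscillator
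\begin{equation}\label{toda}
\dot q=v,\qquad \dot v=1-e^q,
\end{equation}
and define
\[
\tau(q,v)=(q-1,v),\qquad F=\psi_T\circ\tau .
\]

\begin{lemma}\label{lem:limit}
Fix $T>0$, $n\ge1$ and a compact set $Q\subset\R^2$. For small $\eps$, the map
$\PP_\eps^n$ sends $[-1,1]\times Q$ into $(-1,1)\times\R^2$. As $\eps\to0$, its
$(q,v)$-component converges to $F^n(q,v)$ uniformly on $[-1,1]\times Q$.
\end{lemma}

\begin{proof}
The map $L$ fixes $y_1$ and acts on $(q,v)$ as $\tau$. Let $B$ be a closed disk
containing the unit neighborhood of the arcs $\psi_t(\tau F^kz)$, where
$z\in Q$, $0\le k<n$ and $0\le t\le T$. We have
\[
x_2=\exp\big(\delta(1/T-v)+c_2y_1\big),\qquad x_3=\exp(q+c_3y_1).
\]
Hence $(x_2-1)/\delta\to1/T-v$ and $x_3\to e^q$, uniformly on $[-1,1]\times B$.
By \eqref{slow}, $(\dot q,\dot v)$ converges uniformly on this set to the vector
field \eqref{toda}. For small $\eps$ we also have $\dot y_1<0$ on
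$\{1\}\times B$ and $\dot y_1>0$ on $\{-1\}\times B$. Thus $|y_1|<1$ at positive
times, as long as $(q,v)$ stays in $B$. Gronwall's inequality, applied in each
of the $n$ seasons, shows that $(q,v)$ stays uniformly close to the limiting
arcs. In particular, it never leaves $B$.
\end{proof}

\subsection{Horseshoes on the carrying simplex}

The energy of \eqref{toda} is $H=v^2/2+e^q-q-1$. For $h>0$, the level set $H=h$
is a periodic orbit, symmetric in $v$, whose period $\Theta(h)$ is smooth in
$h$. This orbit meets both $q=0$ and $q=-h$, and $|\dot q|\le\sqrt{2h}$ on it.
Therefore
\begin{equation}\label{period}
\Theta(h)\ge\sqrt{2h}.
\end{equation}
Let $(q_+(h),0)$ be its rightmost point. On
$U=\R^2\setminus\{(q,0):q\le0\}$, define the \emph{phase} $\vartheta$ by
\[
z=\psi_{\vartheta(z)}\big(q_+(H(z)),0\big),\qquad
|\vartheta(z)|<\Theta(H(z))/2 .
\]
The map $(H,\vartheta)$ is continuous and injective on $U$, and $\vartheta$ has
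the sign of $-v$.

The energy after a kick is $\tilde H=H\circ\tau=H+1-(1-e^{-1})e^q$. The
equations $H=h$, $\tilde H=\tilde h$ are thus equivalent to
\begin{equation}\label{solve}
e^q=\frac{h-\tilde h+1}{1-e^{-1}},\qquad v^2=2(h-e^q+q+1).
\end{equation}
Let $I,J$ be nondegenerate compact intervals such that both right-hand sides are
positive for all $(h,\tilde h)\in I\times J$. Then $(H,\tilde H)$ maps each of
the sets
\[
Q^\pm(I,J)=\{\pm v>0,\ H\in I,\ \tilde H\in J\}
\]
homeomorphically onto $I\times J$. We call these sets \emph{boxes}. The two
\emph{sides} of a box are the arcs on which $\tilde H$ is an endpoint of $J$.
The next lemma is a version of the method of covering relations \cite{ZG}.

\begin{lemma}\label{lem:cover}
Let $Q_1,\dots,Q_N$, $N\ge2$, be disjoint boxes with the same interval $I$, and
let $Q$ be their union. Suppose that, for some $n\ge1$,
\begin{enumerate}
\item[\rm(a)] $F^n(Q)\subset U$ and $H(F^n(Q))\subset\Int I$;
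\item[\rm(b)] for each $k$, we have $\vartheta\circ F^n<\min_Q\vartheta$ on one
side of $Q_k$ and $\vartheta\circ F^n>\max_Q\vartheta$ on the other.
\end{enumerate}
Then, for each small $\eps$, the map $\PP^n$ has an $N$-horseshoe for all
admissible parameters close enough to \eqref{family}.
\end{lemma}

\begin{proof}
Put $\hat Q_k=[-1,1]\times Q_k$, and regard $H,\tilde H,\vartheta$ as functions
independent of $y_1$. By Lemma \ref{lem:limit} and compactness, for small $\eps$
the conditions (a), (b) hold for $\PP_\eps^n$ on the sets $\hat Q_k$. Moreover,
$|y_1\circ\PP_\eps^n|<1$ there. Fix such an $\eps$, and keep its coordinates.
These strict conditions persist for $\PP^n$ when the parameters are close to
\eqref{family}.

Let $(k_j)_{j\in\Z/\ell\Z}$ be a periodic sequence of symbols. In the
coordinates $(y_1,H,\tilde H)$, the product $\prod_j\hat Q_{k_j}$ is a cube of
dimension $3\ell$. For a point $(x^j)$ of this cube, consider the $3\ell$
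functions
\[
y_1(x^j)-y_1(\PP^nx^{j-1}),\qquad
H(x^j)-H(\PP^nx^{j-1}),\qquad
\vartheta(\PP^nx^j)-\vartheta(x^{j+1}).
\]
They have opposite signs on the pairs of opposite faces determined by
$y_1(x^j)$, $H(x^j)$ and $\tilde H(x^j)$, respectively. By the
Poincar\'e--Miranda theorem they have a common zero. Since $(y_1,H,\vartheta)$
is injective, this zero satisfies $\PP^nx^j=x^{j+1}$ for all $j$.

Let $\Lambda$ be the closure of the set of all periodic points obtained in this
way. It is compact and invariant under the injective map $\PP^n$. It lies in
$\dot\Sigma$, because $\Sigma$ is closed and contains all nonzero periodic
points. The itinerary map with respect to the disjoint compact sets $\hat Q_k$
is continuous on $\Lambda$. Its image is compact and contains all periodic
sequences, so it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Define $q_*$ by $(1-e^{-1})e^{q_*}=1$, so that $\tilde H=H$ on the line $q=q_*$.
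By \eqref{period}, there is $h_*>H(q_*,0)$ with $\Theta'(h_*)\ne0$. Let
$z_*=(q_*,v_*)$ be the point of energy $h_*$ with $v_*>0$. Put
$\vartheta_0=\vartheta(z_*)$ and $\vartheta_1=\vartheta(\tau z_*)$.

Choose $\rho>0$ with $|\vartheta_0|+4\rho<\Theta(h_*)/2$. Then choose an
interval $I$ around $h_*$ so small that $Q^+(I,I)$ is a box and
\begin{gather*}
\Theta'\ne0\quad\text{and}\quad|\vartheta_0|+4\rho<\Theta/2\qquad\text{on }I,\\
|\vartheta-\vartheta_0|<\rho\quad\text{and}\quad
|\vartheta\circ\tau-\vartheta_1|<\rho\qquad\text{on }Q^+(I,I).
\end{gather*}
None of these choices involves $T$. Write $\Theta(I)=[\Theta_-,\Theta_+]$ and
$T'=T+\vartheta_1-\vartheta_0$. Fix $T$ so large that there are $N$ positive
integers $k$ with
\[
(T'+2\rho)/\Theta_+<k<(T'-2\rho)/\Theta_- .
\]
For each of them,
\[
J_k=\{h\in I:\ |T'-k\Theta(h)|\le2\rho\}
\]
is an interval in $\Int I$, and $T'-k\Theta$ takes the values $2\rho$ and
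$-2\rho$ at its endpoints. These intervals are disjoint because $\Theta>4\rho$.

Let $z\in Q^+(I,J_k)$ and $h=\tilde H(z)$. Then $H(Fz)=h\in\Int I$. Modulo
$\Theta(h)$, the phase of $Fz$ is
\[
\vartheta(\tau z)+T-k\Theta(h)
=\vartheta_0+\big(T'-k\Theta(h)\big)+\big(\vartheta(\tau z)-\vartheta_1\big).
\]
This number is within $3\rho$ of $\vartheta_0$. Hence $Fz\in U$, and the number
equals $\vartheta(Fz)$. It exceeds $\vartheta_0+\rho$ on one side of the box and
is less than $\vartheta_0-\rho$ on the other. Lemma \ref{lem:cover} applies with
$n=1$.
\end{proof}

\subsection{Chaos with a single positive fixed point}

In this subsection $T=1$. We first prove uniqueness, by an estimate in the
spirit of Lyapunov's inequality for Hill's equation.

\begin{lemma}\label{lem:unique}
For each small $\eps$, and all admissible parameters close enough to
\eqref{family}, $\PP$ has exactly one positive fixed point.
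\end{lemma}

\begin{proof}
\emph{Step 1: bounds independent of $\eps$.} Let $p$ be any positive fixed point
of $\PP_\eps$, and let $x(t)=\Phi_t(Lp)$. By Lemma \ref{lem:lin}(i),
$\int_0^1x_i\,dt=1$, and so $\int_0^1|x_i-1|\,dt\le2$. Put
$\alpha=\alpha_2+\alpha_3=O(\eps)$.

Since $m_1=0$, we have $y_1(0)=y_1(1)$. Thus $y_1$ attains its maximum at a
point of $(0,1]$, where $\dot y_1\ge0$. By \eqref{slow}, $x_1\le1+\alpha$. The
function $\zeta=x_1/(1+\alpha)$ therefore satisfies $\zeta\le\zeta^{c_j}\le1$
for $j=2,3$. As $x_j$ is a constant multiple of $e^{\xi_j}\zeta^{c_j}$,
\[
\max x_j=\frac{\max x_j}{\int_0^1x_j\,dt}
\le\frac{e^{\osc\xi_j}}{\int_0^1\zeta\,dt}=(1+\alpha)e^{\osc\xi_j}.
\]
By \eqref{slow}, $\osc\xi_2=O(\sqrt\eps)$. Hence $x_2\le1+O(\sqrt\eps)$, and
\[
\int_0^1|x_2-1|\,dt=2\int_0^1(x_2-1)^+\,dt=O(\sqrt\eps).
\]
The last equation of \eqref{slow} now gives $\osc\xi_3=O(1)$. Thus
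$x_2,x_3\le M$, with $M$ independent of $\eps$ and $p$. Evaluating the first
equation at a minimum of $y_1$ in $(0,1]$ gives $x_1\ge1-\alpha M\ge1/2$.

\emph{Step 2: the linear system.} Suppose that $\PP_\eps$ has two positive fixed
points, or one at which $D\PP_\eps$ has the eigenvalue 1. By Lemma \ref{lem:lin}
and Step 1, there is a nonzero periodic solution $u$ of \eqref{lin} on $[0,1]$
with
\[
d_1\ge1/2,\qquad d_2,d_3\le M,\qquad \int_0^1d_i\,dt\le1 .
\]
Let $R=\max(\|u_2/\delta\|_\infty,\|u_3\|_\infty)$. At a maximum of $|u_1|$ in
$(0,1]$ we have $u_1\dot u_1\ge0$, and so
$d_1|u_1|\le\alpha_2d_2|u_2|+\alpha_3d_3|u_3|$. Hence
$\|u_1\|_\infty\le2\alpha MR$. Moreover,
\[
\frac{d}{dt}\frac{u_2-c_2u_1}{\delta}=-\eta_2d_2\frac{u_2}\delta+d_3u_3,\qquad
\frac{d}{dt}(u_3-c_3u_1)=-d_2\frac{u_2}\delta-\eta_3d_3u_3 .
\]
The oscillation of a periodic function is at most half of its total variation.
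Since $c_2/\delta$ and $c_3$ tend to zero, both $\osc(u_2/\delta)$ and
$\osc u_3$ are at most $(\frac12+o(1))R$. Both functions have zeros by
Lemma \ref{lem:lin}(iii), so $R\le(\frac12+o(1))R$. For small $\eps$ this forces
$R=0$ and $u=0$, a contradiction.

\emph{Step 3: nearby parameters.} Fix such an $\eps$. For parameters near
\eqref{family}, the trajectory of a positive fixed point has
$\int_0^Tx\,dt=A^{-1}r$ close to $\one$. It also satisfies
$\int_0^T|\dot y_i|\,dt\le2r_i+m_i$. So all positive fixed points lie in one
compact subset of $\dot\R^3_+$. Suppose there were two of them along a sequence
of parameters tending to \eqref{family}. By Step 2, a subsequence of both would
converge to the same nondegenerate fixed point of $\PP_\eps$. This contradicts
the implicit function theorem. Existence follows from
Lemma \ref{lem:known}(iii).
\end{proof}

We next find a horseshoe at high energy. There the oscillator behaves like a
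ball which falls with unit acceleration toward a wall near $q=0$.

\begin{lemma}\label{lem:wall}
Let $z=(q,v)$ satisfy $H(z)=V^2/2$ and $q\ge-5V$. For large $V>0$ we have
$z\in U$ and, uniformly in $z$,
\[
|\vartheta(z)|=-\frac qV+O\Big(\frac{\log V}V\Big).
\]
If also $q\le0$, then $|v|=V+q/V+O(1/V)$.
\end{lemma}

\begin{proof}
On the orbit, $v^2=V^2+2q+2-2e^q$. This gives the last assertion and shows that
$z\in U$. The time $|\vartheta(z)|$ is the integral of $1/|v|$ over $[q,q_+]$,
and $q_+=O(\log V)$. On $[0,q_+]$, the concavity of $v^2$ as a function of $q$
gives $v^2\ge V^2(1-q/q_+)$. So this interval contributes at most $2q_+/V$. If
$q<0$, then $|v|=V+O(1)$ on $[q,0]$, and this interval contributes
$-q/V+O(1/V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For a large integer $n$, put
\[
I=\Big\{\frac{W^2}2:\ \Big|W-\frac n2-1\Big|\le\frac12\Big\},\qquad
J=\Big\{\frac{V^2}2:\ V=\frac n2-1+\beta,\ |\beta|\le\frac14\Big\}.
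\]
Here $5/4\le W-V\le11/4$. In \eqref{solve}, $e^q$ therefore lies between two
positive multiples of $n$, and $v^2=n^2/4+O(n)$. Hence $Q^+(I,J)$ and $Q^-(I,J)$
are disjoint boxes. Let $z$ belong to either of them, with $\tilde H(z)=V^2/2$.
All estimates below are uniform in $z$ as $n\to\infty$.

Since $q=O(\log n)$ at $z$, Lemma \ref{lem:wall} gives
\begin{equation}\label{small}
\vartheta(z)=O(n^{-1}\log n),\qquad \vartheta(\tau z)=O(n^{-1}\log n).
\end{equation}
Let $(q(t),v(t))$ be the right-continuous kicked trajectory, which equals
$\tau F^kz$ at the integer time $t=k$. By \eqref{period} and \eqref{small}, the
point $Fz$ has energy $V^2/2$ and phase $1+O(n^{-1}\log n)$. Its first
coordinate is at least $-2V$, since $|\dot q|\le V$ on its orbit. By
Lemma \ref{lem:wall},
\[
q(1)=-V+O(\log n),\qquad v(1)=1-V+O(n^{-1}\log n).
\]

Now let $1\le t\le n-1$. As long as $q\le-n/8$, we have
$\dot v=1+O(e^{-n/8})$. Integrating, and including the jumps of $q$, we obtain
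\begin{equation}\label{flight}
\begin{aligned}
v(t)&=t-V+O(n^{-1}\log n),\\
q(t)&=\frac{t^2}2-(V+1)t+O(\log n)
     =-t\Big(\frac{n-t}2+\beta\Big)+O(\log n).
\end{aligned}
\end{equation}
The main term of $q(t)$ is convex, and it is at most $-(n-1)/4$ at both $t=1$
and $t=n-1$. So $q$ never reaches $-n/8$, and \eqref{flight} holds on all of
$[1,n-1]$.

At $t=n-1$, the point $z'=\tau F^{n-1}z$ thus has coordinates
\[
q=-\big(\tfrac12+\beta\big)n+O(\log n),\qquad
v=\tfrac n2-\beta+O(n^{-1}\log n).
\]
It follows that $2H(z')=n^2/4+(1+\beta)n+O(\log n)$. Since $v>0$,
Lemma \ref{lem:wall} gives $\vartheta(z')=-(1+2\beta)+o(1)$. As
$F^nz=\psi_1z'$, we conclude, using \eqref{period}, that $F^nz\in U$ and
\[
\sqrt{2H(F^nz)}=\tfrac n2+1+\beta+o(1),\qquad
\vartheta(F^nz)=-2\beta+o(1).
\]
The first formula gives condition (a) of Lemma \ref{lem:cover}. The second, at
$\beta=\pm1/4$, gives condition (b) in view of \eqref{small}. Fix a large $n$,
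and then a small $\eps$. Lemmas \ref{lem:cover} and \ref{lem:unique} complete
the proof.
\end{proof}

\begin{remark}\label{rem:false}
Theorem \ref{thm:one} provides maps in class 33 with one positive fixed point
and infinitely many positive periodic orbits. They are counterexamples to
\cite[Corollary 4.21]{NWX1}. That corollary was deduced from the global
stability criteria of \cite{BEL,GJN}, which therefore cannot hold in the form
used there. This is consistent with Smale's construction \cite{S} of competitive
systems with arbitrary dynamics on the simplex. The results quoted in
Lemma \ref{lem:known} do not depend on those criteria.
\end{remark}

\begin{corollary}\label{cor:dich}
For $c\in\{1,\dots,33\}$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $c\le25$.
\item[\rm(ii)] Every map in class $c$ has at most one positive fixed point.
\item[\rm(iii)] The number of positive fixed points is bounded on class $c$.
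\item[\rm(iv)] For every map in class $c$, all orbits converge.
\item[\rm(v)] For every map in class $c$ with at most one positive fixed point,
all orbits converge.
\item[\rm(vi)] Every map in class $c$ has zero topological entropy on $\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $c\le25$, then (ii)--(v) hold by Lemma \ref{lem:known}(iii) and
Theorem \ref{thm:conv}. All invariant probability measures are then carried by
fixed points, so the variational principle gives (vi). If $c\ge26$, then
(ii)--(vi) all fail by Theorems \ref{thm:many} and \ref{thm:one}.
\end{proof}

\subsection{Invariant closed curves in classes 32 and 33}

We finish with a seasonal counterpart of the theorem of van den Driessche and
Zeeman \cite{DZ}. Like theirs, the argument is of Bendixson--Dulac type. It uses
the second compound equation \cite{M}.

\begin{proposition}\label{prop:area}
In classes 32 and 33, no Jordan curve in $\dot\Sigma$ is invariant under an
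iterate of $\PP$.
\end{proposition}

\begin{proof}
Let $\Pi:\R^3\to\R^2$ be linear with kernel $\R r$. Then
$\det(\Pi u,\Pi\tilde u)$ is a fixed nonzero multiple of
$r\cdot(u\times\tilde u)$. The set $\log\dot\Sigma$ is unordered and $r$ is
positive, so $\Pi$ is injective on this set and has a Lipschitz inverse $\chi$.
By invariance of domain, $\Omega=\Pi(\log\dot\Sigma)$ is an open topological
disk. The map $\PP$ induces a locally Lipschitz homeomorphism $f$ of $\Omega$.

Consider a point where $\chi$ is differentiable, and let $p\in\dot\Sigma$
correspond to it. The range of $D\chi$ is a plane containing no vector of
$\dot\R^3_+$. It therefore has a basis $u,\tilde u$ with
$w=u\times\tilde u\in\R^3_+\setminus\{0\}$. Let $u,\tilde u$ evolve by
\eqref{lin} with $d=x(t)=\Phi_t(Lp)$. Then
\[
\dot w_i=x_i\sum_ja_{ji}w_j-\Big(\sum_ka_{kk}x_k\Big)w_i .
\]
The off-diagonal coefficients are positive, so $w(t)\in\R^3_+\setminus\{0\}$.
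Moreover,
\[
\frac d{dt}(r\cdot w)=-\sum_{i\ne j}\gamma_{ij}x_iw_j .
\]
This is positive in class 32 and negative in class 33. Hence
$|\det Df|=r\cdot w(T)/r\cdot w(0)$ is almost everywhere greater than 1 in class
32, and almost everywhere less than 1 in class 33. By the area formula, $f^k$
strictly changes the area of every Jordan domain with closure in $\Omega$. But
an $f^k$-invariant Jordan curve in $\Omega$ would bound an $f^k$-invariant
domain of this kind.
\end{proof}

\section{Discussion}\label{sec:disc}

The classification of \cite{NWX1} uses only the signs of invasion rates on the
boundary. Corollary \ref{cor:dich} shows how far this information reaches: it
forces convergence in classes 1--25 and in no other class. In particular, chaos
can occur in class 33, where every pair of species coexists stably and every
missing species can invade. It can also occur in class 32, where no species can
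invade at all. Neither class has periodic orbits in the autonomous model, so the
complexity is produced by the seasons.

Our examples have widely separated time scales, whereas \cite{NWX2} obtains
convergence in classes 28--33 for identical rates. We have not determined how
unequal the rates must be for chaos to appear. We also do not claim that the
horseshoes are attracting. It would be interesting to know whether class 33
admits chaotic attractors.

\end{document}
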